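\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\allowdisplaybreaks

\title{Density fluctuations for the stirring process with nonlinear reservoirs: general initial states, stationary states and all boundary strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stirring process on $\{-N,\dots,N\}$ with reservoirs that act at rate $N^{2-\theta}$ on two windows of fixed size. For the current reservoirs of De Masi, Presutti, Tsagkarogiannis and Vares, and for every $\theta\in\mathbb R$, we prove that the density fluctuation field converges to an Ornstein--Uhlenbeck process, both from general initial measures and from the non-equilibrium stationary state. The initial measure need not be product and its profile need not be continuous. For $\theta\ge1$ the dynamical result holds for arbitrary boundary rates. The proof rests on the fact that the process is strongly Rayleigh once one conditions on what the reservoirs have observed.
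\end{abstract}

\section{Introduction}

A hydrodynamic limit is a law of large numbers for the density of an interacting particle system. The corresponding central limit theorem is much harder out of equilibrium, where the law of the system is not explicit. For the symmetric exclusion process with linear reservoirs, the correlation functions solve closed equations, and these yield both the dynamical and the stationary fluctuations \cite{LMO,FGN,GJMN}. When the reservoirs depend nonlinearly on the configuration, the equations no longer close.

\medskip
\textbf{The model.} Neighbouring sites of $\{-N,\dots,N\}$ exchange their contents at rate $N^2/2$. The $K$ sites at each end are also updated, at rate of order $N^{2-\theta}$, by a rule that may depend on all of them. The main example is given by the \emph{current reservoirs} of \cite{DPTV1}, which fill the rightmost hole of the right window and remove the leftmost particle of the left one.

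\medskip
\textbf{The hydrodynamic limit and its fluctuations.} For current reservoirs with $\theta=1$, the hydrodynamic and hydrostatic limits were proved in \cite{DPTV1,DPTV2,DPTV3}. Related reservoirs with other values of $\theta$ were treated in \cite{EGN1,EGN2}, and more general rules in \cite{LMS}. The closest work to ours is that of Birmpa, Gon\c calves and Tsagkarogiannis \cite{BGT}. Using their bounds on $v$-functions \cite{BGT2}, they obtain the Ornstein--Uhlenbeck limit for current reservoirs, with $\theta=1$, from a product measure with a smooth profile. They ask for three extensions: to general initial states, including the stationary one; to other boundary strengths; and to other boundary rules.

We obtain all three. For current reservoirs, Theorems \ref{thm:dyn} and \ref{thm:stat} give the dynamical and the stationary fluctuations for every $\theta\in\mathbb R$. Besides convergence at time zero, we ask only that the initial number of particles in each interval have variance $O(N^\alpha)$ for some $\alpha<3/2$. This exponent cannot be improved. For $\theta\ge1$, Theorem \ref{thm:dyn} holds for every boundary rule. Under a stability condition on the mean boundary flux, both theorems hold for general rules whenever $\theta>1/2$.

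\medskip
\textbf{Conditioning on the boundary.} As in \cite{BGT}, we test the field against solutions of the backward linearized equation. The task is then to linearize the boundary flux with an error $o(N^{-1/2})$. We observe the two windows at the rings of a Poisson clock that contains all the boundary updates. Whatever the rule, the law of the configuration given these observations is strongly Rayleigh, by the results of Borcea, Br\"and\'en and Liggett \cite{BBL}. Hence an observation moves the conditional density by $O(1)$ in $\ell^1$, and conditional correlations of every degree are controlled by those of degree two. This replaces the hierarchy of $v$-functions by two energy estimates.

Negative dependence has been used for exclusion with no reservoirs or with linear ones, see for instance \cite{Lig,Sal}. The $\ell^1$ stability under conditioning is the idea behind the concentration inequalities of \cite{PP}.

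\medskip
\textbf{Future problems.} We do not treat general boundary rules when $\theta\le1/2$, since our linearization error, which is at best of order $N^{-\theta}\log N$, is then too large. For current reservoirs a comparison argument covers that range. We also leave open the stationary state of rules with several stationary profiles.

\section{Statement of results}

\subsection{The model}

Fix $K\ge1$, $\theta\in\mathbb R$ and $T>0$, and set
\[
\eps=1/N,\qquad \gamma=N^{1-\theta},\qquad \gamma_0=\min(\gamma,1).
\]
Let $\Lambda_N=\{-N,\dots,N\}$, $I_+=\{N-K+1,\dots,N\}$, $I_-=-I_+$ and $I=I_-\cup I_+$. The process $\eta_t\in\{0,1\}^{\Lambda_N}$ has generator $L_N=N^2L_0+N\gamma(L_-+L_+)$, where
\[
L_0f(\eta)=\frac12\sum_{x=-N}^{N-1}[f(\eta^{x,x+1})-f(\eta)],\qquad
L_\pm f(\eta)=\sum_{\xi\in\{0,1\}^{I_\pm}}\mathsf r_\pm(\eta,\xi)[f(\eta^\xi)-f(\eta)].
\]
In $\eta^{x,x+1}$ the values at $x$ and $x+1$ are exchanged, and in $\eta^\xi$ the window is overwritten by $\xi$. The rates $\mathsf r_\pm\ge0$ depend on $\eta$ only through $\eta|_{I_\pm}$. Once the windows are identified with $\{1,\dots,K\}$, they do not depend on $N$.

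Put $b_x=L_\pm\eta(x)$ for $x\in I_\pm$, $b_x=0$ for $x\notin I$, and
\[
b_\pm=\sum_{x\in I_\pm}b_x,\qquad
a_\pm=\sum_\xi\mathsf r_\pm(\eta,\xi)\Big(\sum_{x\in I_\pm}(\xi(x)-\eta(x))\Big)^2.
\]
For a function $h$ of a window, let $\tilde h(r)$ be its mean under the Bernoulli product measure of density $r$. Set $B_\pm=\tilde b_\pm$ and $A_\pm=\tilde a_\pm$. These are polynomials, and $B_\pm(0)\ge0\ge B_\pm(1)$.

For \emph{current reservoirs}, $L_+$ fills the rightmost hole of $I_+$ and $L_-$ removes the leftmost particle of $I_-$, each at rate $j/2>0$. In that case
\[
B_+(r)=A_+(r)=\tfrac j2(1-r^K),\qquad -B_-(r)=A_-(r)=\tfrac j2\big(1-(1-r)^K\big).
\]

We write $\nabla f(x)=f(x+1)-f(x)$ and $\Delta_Nf(x)=N^2\sum_{y\in\Lambda_N,|y-x|=1}(f(y)-f(x))$. Throughout, $N$ is large and $c>0$ is a small constant that may change from line to line. The symbol $\lesssim$ hides a constant independent of $N$ and of the time variables.

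\subsection{Hydrodynamic limit}

A \emph{stationary profile} is an affine map $\bar\rho:[-1,1]\to[0,1]$ whose end values $\bar\rho_\pm=\bar\rho(\pm1)$ satisfy
\[
\begin{cases}
B_\pm(\bar\rho_\pm)=0,&\theta<1,\\
B_\pm(\bar\rho_\pm)=\pm\bar\rho'/2,&\theta=1,\\
B_+(\bar\rho_+)+B_-(\bar\rho_-)=0\ \text{ and }\ \bar\rho'=0,&\theta>1.
\end{cases}
\]
Let $B[r,r']=(B(r)-B(r'))/(r-r')$, with $B[r,r]=B'(r)$.

\begin{definition}
The dynamics is \emph{stable} if it has a stationary profile with $B_\pm[r,\bar\rho_\pm]<0$ for all $r\in[0,1]$. It is \emph{admissible} in each of the following cases:
\begin{enumerate}
\item[(a)] $\theta\ge1$, with arbitrary rates;
\item[(b)] $1/2<\theta<1$, with stable dynamics;
\item[(c)] $\theta\le1/2$, with current reservoirs.
\end{enumerate}
\end{definition}

Current reservoirs are stable and admissible for every $\theta$. Indeed, take $\bar\rho(u)=\frac12+Ju$, where $J=\frac12$ if $\theta<1$, $J=0$ if $\theta>1$, and $J\in(0,\frac12)$ solves $J=j(1-(\frac12+J)^K)$ if $\theta=1$. Then $B_\pm[r,\bar\rho_\pm]\le-j2^{-K}$.

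Given a measurable $\rho_0:[-1,1]\to[0,1]$, the hydrodynamic profile $\rho_t$ solves $\partial_t\rho=\frac12\partial_u^2\rho$ with the boundary conditions
\[
\rho_t(\pm1)=\bar\rho_\pm\quad(\theta<1),\qquad
\pm\tfrac12\partial_u\rho_t(\pm1)=\one_{\theta=1}B_\pm(\rho_t(\pm1))\quad(\theta\ge1).
\]
For $\theta=1$ we mean the unique solution with values in $[0,1]$ of
\begin{equation}\label{eq:mild}
\rho_t=\mathsf P_t\rho_0+\sum_\pm\int_0^t\mathsf p_{t-s}(\cdot,\pm1)B_\pm(\rho_s(\pm1))\,ds,
\end{equation}
where $\mathsf P_t$ is the Neumann semigroup of $\frac12\partial_u^2$ and $\mathsf p_t$ is its kernel. The convergence of the empirical density to $\rho_t$ is proved along the way, in Lemma \ref{lem:hydro}.

\subsection{Fluctuations}

\subsubsection{The space of test functions}

Let $\mathbb S=C^\infty([-1,1])$ if $\theta\ge1$. If $\theta<1$, let $\mathbb S$ be the closed subspace of functions that vanish at $\pm1$. Both are nuclear Fr\'echet spaces. Let $\cH^1$ be the Sobolev space on $[-1,1]$ and $\|\cdot\|_{-1}$ the norm of its dual.

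For $s\le t$, let $T_{t,s}$ be the semigroup of $\frac12\partial_u^2$ at time $t-s$, with Dirichlet conditions if $\theta<1$ and Neumann conditions if $\theta>1$. If $\theta=1$, it is the backward evolution with linearized Robin conditions, defined by
\begin{equation}\label{eq:T}
T_{t,s}H=\mathsf P_{t-s}H+\sum_\pm\int_s^t\mathsf p_{r-s}(\cdot,\pm1)\,B_\pm'(\rho_r(\pm1))\,T_{t,r}H(\pm1)\,dr.
\end{equation}
With $\chi(r)=r(1-r)$, put
\[
\langle H,G\rangle_\rho=\int_{-1}^1\chi(\rho)H'G'\,du+\one_{\theta=1}\sum_\pm A_\pm(\rho(\pm1))H(\pm1)G(\pm1).
\]

\subsubsection{The density fluctuation field}

Let $\rho^N_t(x)=\E\eta_t(x)$ and
\[
Y^N_t(H)=\sqrt\eps\sum_{x\in\Lambda_N}H(\eps x)\big(\eta_t(x)-\rho^N_t(x)\big).
\]

\noindent\textbf{Assumption 1.} The laws $\mu_N$ of $\eta_0$ satisfy:
\begin{enumerate}
\item[(i)] $\eps\sum_xH(\eps x)\rho_0^N(x)\to\int H\rho_0\,du$ for every continuous $H$;
\item[(ii)] for some $\alpha<3/2$, $\operatorname{Var}\big(\sum_{x\in\Lambda}\eta_0(x)\big)\lesssim N^\alpha$ uniformly over intervals $\Lambda\subset\Lambda_N$;
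\item[(iii)] $Y_0^N$ converges in law in $\mathbb S'$ to some $Y_0$, and the norms $\|Y^N_0\|_{-1}$ are tight.
\end{enumerate}

If (ii) holds with $\alpha=1$, the tightness in (iii) is automatic. Indeed, summation by parts gives $\|Y_0^N\|_{-1}^2\lesssim\eps S(N)^2+\eps^2\sum_xS(x)^2$, where $S(x)=\sum_{y\le x}(\eta_0(y)-\rho_0^N(y))$. One may take $\alpha=1$ for deterministic configurations, for all product measures, and whenever the covariances of distinct sites are at most $C/N$.

By (iii), $Y_0$ extends almost surely to the closure of $\mathbb S$ in $\cH^1$. It need not be Gaussian.

\begin{theorem}[Non-equilibrium fluctuations]\label{thm:dyn}
Let the dynamics be admissible and let Assumption 1 hold. Then $Y^N$ converges in law in $D([0,T],\mathbb S')$ to the generalized Ornstein--Uhlenbeck process
\[
Y_t(H)=Y_0(T_{t,0}H)+W_t(H).
\]
Here $W$ is a centered Gaussian process, independent of $Y_0$, with
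\[
E[W_t(H)W_s(G)]=\int_0^s\langle T_{t,r}H,T_{s,r}G\rangle_{\rho_r}\,dr,\qquad s\le t.
\]
\end{theorem}

The main theorem of \cite{BGT} is the case of current reservoirs, $\theta=1$ and a product measure with a smooth profile.

\begin{remark}[The exponent $3/2$ is sharp]
Take current reservoirs with $K\ge2$ and $\theta=1$. Let $\mu^0,\mu^+,\mu^-$ be the product measures with density $\frac12$ on $x\le0$ and, respectively, $\frac12,1,0$ on $x>0$. Let $\rho^0,\rho^+,\rho^-$ be their hydrodynamic profiles. The mixture
\[
\mu_N=(1-\sqrt\eps)\mu^0+\tfrac{\sqrt\eps}2(\mu^++\mu^-)
\]
satisfies (i) and (iii), with the same centered $Y_0$ as $\mu^0$, and it satisfies the bound in (ii) with $\alpha=3/2$. Apply Theorem \ref{thm:dyn} to $\mu^0$ and Lemma \ref{lem:hydro} to the three means. Under $\mu_N$, the limit law of $Y^N_t(1)$ then has mean $\int(\rho_t^0-\frac12\rho_t^+-\frac12\rho_t^-)\,du$. By \eqref{eq:mild}, as $t\downarrow0$ this equals
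\[
t\big[B_+(\tfrac12)-\tfrac12B_+(1)-\tfrac12B_+(0)\big]+o(t)=\tfrac j2\big(\tfrac12-2^{-K}\big)t+o(t)\neq0 .
\]
So the conclusion of Theorem \ref{thm:dyn} fails.
\end{remark}

When $\rho_t\equiv\bar\rho$ we write $T_{t-s}$ for $T_{t,s}$. We also put $[H]=\frac12\int_{-1}^1H\,du$.

\begin{theorem}[Stationary fluctuations]\label{thm:stat}
Let the dynamics be admissible and stable, and let $\mu_N$ be an invariant measure. Then $Y^N$ converges in law in $D([0,T],\mathbb S')$ to the centered stationary Gaussian process with covariance, for $s\le t$,
\begin{equation}\label{eq:statcov}
E[Y_t(H)Y_s(G)]=\int_{-\infty}^s\langle T_{t-r}H,T_{s-r}G\rangle_{\bar\rho}\,dr
+\one_{\theta>1}\frac{(A_++A_-)(\bar\rho)}{|(B_+'+B_-')(\bar\rho)|}\,[H][G].
\end{equation}
\end{theorem}

\begin{remark}
For $\theta\le1$, differentiating $\int\chi(\bar\rho)(T_sH)^2du$ in $s$ and integrating by parts twice turns \eqref{eq:statcov} into
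\[
E[Y_0(H)^2]=\int\chi(\bar\rho)H^2du-(\bar\rho')^2\int_0^\infty\|T_sH\|_{L^2}^2ds+\one_{\theta=1}\sum_\pm\sigma_\pm\int_0^\infty T_sH(\pm1)^2ds.
\]
Here $\sigma_\pm$ is the value of $A_\pm(r)+2\chi(r)B_\pm'(r)-(1-2r)B_\pm(r)$ at $r=\bar\rho_\pm$. For current reservoirs with $\theta=1$,
\[
\sigma_\pm=j\bar\rho_+\big[1-\bar\rho_+^K-K\bar\rho_+^{K-1}(1-\bar\rho_+)\big],
\]
which vanishes for $K=1$ and is positive for $K\ge2$. For current reservoirs with $\theta>1$, the variance is $\frac14\|H-[H]\|_{L^2}^2+\frac{2^K-1}{2K}[H]^2$.
\end{remark}

\subsection{Estimates at the boundary}

We call the hypotheses of Theorem \ref{thm:dyn} the \emph{dynamical setting}, and those of Theorem \ref{thm:stat} the \emph{stationary setting}. In the latter, $\rho_t\equiv\bar\rho$ and the process is defined for all $t\in\mathbb R$.

For $\theta>1/2$ we use a variant of the closed equation of \cite{DPTV1}:
\begin{equation}\label{eq:w}
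\partial_tw_t=\tfrac12\Delta_Nw_t+N\gamma\sum_\pm B_\pm(w_t^\pm)\one_{\pm N},\qquad w_t^\pm=w_t(\pm N).
\end{equation}
In the dynamical setting $w_0=\rho_0^N$. In the stationary setting $w$ is the time-independent solution given by Lemma \ref{lem:w}. Define
\[
\beta_\pm(s)=\begin{cases}B_\pm'(w_s^\pm),&\theta>1/2,\\-jK/2,&\theta\le1/2,\end{cases}
\qquad g_s^\pm=b_\pm(\eta_s)-\beta_\pm(s)\,\eta_s(\pm N).
\]
A \emph{weight} is a deterministic measurable function of time with values in $[-1,1]$.

\begin{theorem}[Boltzmann--Gibbs principle at the boundary]\label{thm:BG}
In both settings the following holds. For each fixed $d$, uniformly over families $\Phi$ of at most $N^d$ weights,
\begin{equation}\label{eq:BG}
\E\max_{\phi\in\Phi}\Big|\int_0^T\phi_s\,(g^\pm_s-\E g_s^\pm)\,ds\Big|\lesssim N^{-1/2-c}.
\end{equation}
For each function $h$ of the window $I_\pm$, uniformly over weights $\phi$,
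\begin{equation}\label{eq:LE}
\E\Big|\int_0^T\phi_s\big[h(\eta_s)-\tilde h(\rho_s(\pm1))\big]ds\Big|\longrightarrow0.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:BG}. We also need a bound on the activity of the reservoirs. For current reservoirs $xb_x\ge0$, so
\[
L_N\Big(\eps^2\sum_xx\,\eta(x)\Big)\ge-\frac12+\frac\gamma2\sum_x|b_x|.
\]
The function to which $L_N$ is applied is bounded uniformly in $N$. Together with the trivial bound for $\theta>1/2$, this gives
\begin{equation}\label{eq:flux}
\gamma\int_0^T\E\sum_x|b_x(\eta_s)|\,ds\lesssim
\begin{cases}1&\text{for current reservoirs},\\ \gamma_0N^{1/2-c}&\text{in all admissible cases}.\end{cases}
\end{equation}

\section{Proof of Theorems \ref{thm:dyn} and \ref{thm:stat}}

\subsection{Auxiliary martingales}

We identify a function on $\Lambda_N$ with its linear interpolation on $[-1,1]$, and set
\[
\|f\|^2=\eps\sum_xf(x)^2,\qquad \cD(f)=N\sum_x(\nabla f(x))^2,\qquad \cE(f)=\cD(f)+\gamma\sum_\pm f(\pm N)^2.
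\]
For $H\in\mathbb S$, let $F^t_s$, $s\le t$, be the solution of
\begin{equation}\label{eq:back}
-\partial_sF_s=\mathcal A_sF_s:=\tfrac12\Delta_NF_s+N\gamma\sum_\pm\beta_\pm(s)F_s(\pm N)\one_{\pm N}
\end{equation}
with $F^t_t(x)=H(\eps x)$, and put $F^t_s=0$ for $s>t$. In this section and the next, time runs over $[0,T]$ in the dynamical setting and over $(-\infty,T]$ in the stationary one. Time integrals without limits are over this range. The following deterministic lemma is proved in Appendix \ref{app:test}.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item[(a)] For $s\le t$,
\[
\|F_s^t\|_\infty+\frac\gamma{\gamma_0}|F_s^t(\pm N)|+\frac N{\log N}\|\nabla F^t_s\|_\infty\lesssim e^{-c\gamma_0(t-s)}.
\]
\item[(b)] Uniformly for $s\le t$ in a bounded set, $\cD(F^t_s)\lesssim1$, $\|F^t_s-F^t_t\|_\infty\lesssim\sqrt{t-s}$, and $F^t_s\to T_{t,s}H$ in $\cH^1$. The limit is continuous in $(s,t)$.
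\item[(c)] Every solution of \eqref{eq:back} on $[s,t]$ satisfies $\int_s^t\cE(F_r)\,dr\lesssim\|F_t\|^2$.
\end{enumerate}
\end{lemma}

Let $dM_s(x)=d\eta_s(x)-L_N\eta_s(x)\,ds$ and $\cM(F)=\sqrt\eps\int\sum_xF_s(x)\,dM_s(x)$. Since $L_N\eta(x)=\frac12\Delta_N\eta(x)+N\gamma b_x$ and $\Delta_N$ is symmetric, Dynkin's formula gives
\begin{equation}\label{eq:dec}
Y_t^N(H)=Y_0^N(F^t_0)+\cM(F^t)+R_t,
\end{equation}
where
\[
R_t=\sqrt N\gamma\sum_\pm\int\Big[F^t_s(\pm N)(g^\pm_s-\E g_s^\pm)+\sum_{x\in I_\pm}\big(F^t_s(x)-F^t_s(\pm N)\big)\big(b_x(\eta_s)-\E b_x(\eta_s)\big)\Big]ds.
\]
In the stationary setting we start at a time $s$ and let $s\to-\infty$ with $N$ fixed. By Lemma \ref{lem:test}(a), the first term on the right of \eqref{eq:dec} then disappears.

If $\theta<1/2$, we move the compensated boundary jumps from $\cM(F^t)$ to $R_t$, keeping the same notation. The predictable quadratic variation of $\cM(F)$ is $\int Q_s(F_s)\,ds$, where
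\begin{equation}\label{eq:Q}
Q_s(f)=\frac N2\sum_x(\nabla f(x))^2(\nabla\eta_s(x))^2+\gamma\sum_{\pm,\xi}\mathsf r_\pm(\eta_s,\xi)\Big(\sum_{x\in I_\pm}f(x)(\xi(x)-\eta_s(x))\Big)^2
\end{equation}
and the last sum is omitted if $\theta<1/2$. When that sum is present, $\gamma\le N$. Moreover
\begin{equation}\label{eq:window}
|f(x)-f(\pm N)|^2\lesssim\cD(f)/N\qquad\text{for }x\in I_\pm.
\end{equation}
Hence $Q_s(f)\lesssim\cE(f)$ in every case.

\subsection{Estimation of the boundary terms}

\begin{lemma}\label{lem:R}
If $\mathcal T\subset[0,T]$ has at most $N^d$ points, with $d$ fixed, then $\E\max_{t\in\mathcal T}|R_t|\to0$.
\end{lemma}

\begin{proof}
Consider the dynamical setting. By Lemma \ref{lem:test}(a), the functions $s\mapsto\gamma F^t_s(\pm N)$ are $O(\gamma_0)$, and $|F^t_s(x)-F^t_s(\pm N)|\lesssim\eps\log N$ on $I_\pm$. So \eqref{eq:BG} and \eqref{eq:flux} give $\E\max_t|R_t|\lesssim\gamma_0N^{-c}$.

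In the stationary setting the same estimate applies on $[0,T]$. By stationarity it also applies on each $[-k-1,-k]$, with an extra factor $e^{-c\gamma_0k}$. The sum over $k\ge0$ is $O(N^{-c})$.

If $\theta<1/2$, it remains to bound the compensated boundary jumps. By \eqref{eq:flux}, the number of boundary jumps per unit time and its compensator have mean $O(N)$. A jump at time $s$ has size at most $C\sqrt\eps\,(\gamma^{-1}+\eps\log N)e^{-c(t-s)}$. Their contribution to $\E\max_t|R_t|$ is therefore $O(N^{\theta-1/2}+N^{-1/2}\log N)$.
\end{proof}

\subsection{Identification of the limit}\label{sec:ident}

Fix $t_1,\dots,t_k\in[0,T]$ and $H_1,\dots,H_k\in\mathbb S$. Let $F=\sum_iF^{t_i}$, where $F^{t_i}$ has terminal value $H_i$, and let $F^\infty_s=\sum_i\one_{s\le t_i}T_{t_i,s}H_i$. By \eqref{eq:dec}, Lemmas \ref{lem:test}(b) and \ref{lem:R}, and Assumption 1(iii),
\[
\sum_iY^N_{t_i}(H_i)=Y^N_0(F_0^\infty)+\cM(F)+o(1)\qquad\text{in probability},
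\]
with no first term in the stationary setting. Approximating $F^\infty_0$ in $\cH^1$ by elements of $\mathbb S$ shows that $Y^N_0(F_0^\infty)$ converges in law to $Y_0(F_0^\infty)$. Proposition \ref{prop:clt} below shows that $\cM(F)$ is asymptotically Gaussian with the announced variance and, in the dynamical setting, asymptotically independent of $\eta_0$. This identifies the finite-dimensional distributions.

In the next section we also prove that $Y^N(H)$ is tight for every $H\in\mathbb S$. By Mitoma's theorem \cite{Mit}, these two facts imply convergence in $D([0,T],\mathbb S')$, and both theorems follow.

\section{Tightness}

Choose an integer $d\ge1$ such that the total jump rate is at most $N^{d/3}$, and let $\mathcal T=[0,T]\cap N^{-d}\mathbb Z$. With probability tending to one, no cell of this grid contains two jumps. A jump changes $Y^N(H)$ by $O(\sqrt\eps)$, and the centering changes by $o(1)$ across a cell. It is therefore enough to prove tightness in $C([0,T])$ of the three terms of \eqref{eq:dec}, linearly interpolated from $\mathcal T$. The last one vanishes by Lemma \ref{lem:R}.

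\subsection{Initial time}

By Lemma \ref{lem:test}(b), the maps $t\mapsto F_0^t\in\cH^1$ converge uniformly to a continuous map. Since $\|Y^N_0\|_{-1}$ is tight, so is the process $t\mapsto Y^N_0(F^t_0)$.

\subsection{The stochastic integrals}

Let $t<t'$ belong to $\mathcal T$. Apply parts (a) and (b) of Lemma \ref{lem:test} on $[t,t']$, and part (c) to $F^{t'}-F^t$ before time $t$. This gives
\[
\int\cE(F^{t'}_s-F^t_s)\,ds\lesssim(t'-t)+\|F^{t'}_t-F^t_t\|^2\lesssim t'-t.
\]
The jumps are $O(\sqrt\eps)$, so the Burkholder--Rosenthal inequality yields
\[
\E|\cM(F^{t'})-\cM(F^t)|^{4d}\lesssim(t'-t)^{2d}+N^{-2d}\lesssim(t'-t)^2.
\]
Tightness follows from the Kolmogorov--Centsov criterion.

\subsection{Convergence of the martingales}

\begin{lemma}\label{lem:hydro}
For each $t$ and each continuous $H$, $\eps\sum_xH(\eps x)\eta_t(x)\to\int H\rho_t\,du$ in $L^1$. Moreover, for $u\in(-1,1)$, $x=\lfloor Nu\rfloor$ and each weight $\phi$,
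\begin{equation}\label{eq:bulk}
\int_0^T\phi_s\big[(\nabla\eta_s(x))^2-2\chi(\rho_s(u))\big]ds\to0\qquad\text{in }L^1.
\end{equation}
\end{lemma}

\begin{proof}
Put $N'=N-K+1$. The mean $\rho^N$ solves the discrete heat equation on $|x|<N'$. By \eqref{eq:LE}, its values at $\pm N'$ converge to $\rho_t(\pm1)$ in $L^1(dt)$. In the dynamical setting, test against the Dirichlet eigenfunctions $\sin(k\pi(x+N')/2N')$. For each $k$ this gives a linear differential equation whose data converge to those of the equation for the $k$th sine coefficient of $\rho_t$. In the stationary setting, $\rho^N$ is affine on $|x|\le N'$. In both cases $\rho^N_t\to\rho_t$ weakly. Since $Y^N_t(H)$ is tight for $H\in\mathbb S$ and $0\le\eta\le1$, the first claim follows.

For the second, let $X_s=(\nabla\eta_s(x))^2$ and fix $\tau>0$. The variables $X_s-\E[X_s|\eta_{s-\tau}]$ are orthogonal at times more than $\tau$ apart. Replacing $X_s$ by $\E[X_s|\eta_{s-\tau}]$ for $s>\tau$, and discarding $s\le\tau$, therefore costs $O(\sqrt\tau)$.

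The backward stirring paths from $x$ and $x+1$ reach $I$ within time $\tau$ with probability $O_u(\tau)$. Up to this error, the conditional expectation can be computed with no reservoirs. By \eqref{eq:kernel} and \eqref{eq:pure}, it then equals $2\chi(P_\tau\eta_{s-\tau}(x))+o(1)$, where $P_\tau=e^{\tau\Delta_N/2}$. By the first claim, this converges in probability to $2\chi(\mathsf P_\tau\rho_{s-\tau}(u))$. Now let $\tau\to0$.
\end{proof}

\begin{proposition}\label{prop:clt}
Let $F$ be as in Section \ref{sec:ident} and $\Sigma=\int\langle F_s^\infty,F_s^\infty\rangle_{\rho_s}ds$. In the stationary setting, add to $\Sigma$ the last term of \eqref{eq:statcov} with $H=G=\sum_iH_i$. Then $\E e^{i\cM(F)}\to e^{-\Sigma/2}$. In the dynamical setting, $\E[e^{i\cM(F)}|\eta_0]\to e^{-\Sigma/2}$ in $L^1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:test}(c), $\int Q_s(F_s)ds$ is bounded by a constant. The jumps are $O(\sqrt\eps)$. Hence the exponential martingale associated with $i\cM(F)$ is bounded, with terminal value
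\[
\exp\Big\{i\cM(F)+\frac12\int Q_s(F_s)\,ds+O(\sqrt\eps)\Big\}.
\]
It thus suffices to show that $\int Q_s(F_s)ds\to\Sigma$ in probability.

\emph{Bounded time intervals.} The first term of \eqref{eq:Q} equals $\frac12\int(\partial_uF_s)^2(\nabla\eta_s(\lfloor Nu\rfloor))^2du$. By Lemma \ref{lem:test}(b), we may replace $F$ by $F^\infty$. After truncating $(\partial_uF^\infty_s)^2$, \eqref{eq:bulk} and dominated convergence in $u$ give the bulk part of $\Sigma$. If $\theta=1$, the second term of \eqref{eq:Q} is $\sum_\pm a_\pm(\eta_s)F_s^\infty(\pm1)^2+o(1)$, and \eqref{eq:LE} applies. That term is $O(\gamma)$ if $\theta>1$ and $O(\gamma^{-1})$ if $1/2\le\theta<1$. This settles the dynamical setting.

\emph{The distant past.} In the stationary setting, it remains to treat $s<-L$ for large $L$. If $\theta\le1$, parts (a) and (c) of Lemma \ref{lem:test} bound this contribution by $Ce^{-cL}$.

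Let $\theta>1$ and $H=\sum_iH_i$. Let $-\lambda$ be the top eigenvalue of $\mathcal A$, which does not depend on time, and let $\varphi>0$ be its eigenfunction with $\|\varphi\|=\|1\|$. The Rayleigh principle gives
\[
\lambda\|1\|^2=\tfrac12\cD(\varphi)+\gamma\sum_\pm|\beta_\pm|\varphi(\pm N)^2\le\gamma\sum_\pm|\beta_\pm|.
\]
Thus $\cD(\varphi)\to0$ and $\varphi\to1$ uniformly. Inserting this in the same display gives $\cD(\varphi)=o(\gamma)$ and $2\lambda/\gamma\to|(B_+'+B_-')(\bar\rho)|$.

By Lemma \ref{lem:test}(b), $\|F_{-L}-[H]\varphi\|\lesssim e^{-cL}+o(1)$. By Lemma \ref{lem:test}(c), we may therefore replace $F_{-L-s}$ by $[H]e^{-\lambda s}\varphi$ for $s\ge0$, with an error of the same order. The resulting quadratic variation is
\[
[H]^2\gamma\int_0^\infty e^{-2\lambda s}\big[(a_++a_-)(\eta_{-L-s})+o(1)\big]ds.
\]
By stationarity and \eqref{eq:LE} on each unit interval, it converges in $L^1$ to the last term of \eqref{eq:statcov}. Finally let $L\to\infty$.
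\end{proof}

\section{Proof of Theorem \ref{thm:BG}}\label{sec:BG}

\subsection{The conditional law}

A law on $\{0,1\}^{\Lambda_N}$ is \emph{strongly Rayleigh} if $E\prod_xz_x^{\eta(x)}\ne0$ whenever all $\operatorname{Im}z_x>0$. We use the following results of \cite{BBL}.
\begin{itemize}
\item The class contains the point masses. It is closed under taking marginals, taking products and conditioning on the value of a coordinate.
\item It is preserved by the stirring dynamics \cite[Theorem 5.2]{BBL}.
\item Its members are negatively associated: increasing functions of disjoint sets of coordinates have nonpositive covariance \cite[Theorem 4.9]{BBL}.
\end{itemize}

If $\theta>1/2$, fix $\alpha$ with $\max(1,2-\theta)<\alpha<3/2$ and put $\nu=N^\alpha$. In the dynamical setting we take $\alpha$ large enough for Assumption 1(ii) to hold. If $\theta=1/2$, put $\nu=jN^{3/2}$. Set
\[
\kappa=\nu N^{-2}\log N,
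\]
so that $\kappa\lesssim N^{-1/2-c}$ when $\theta>1/2$.

The total boundary rate is at most $\nu$. We can therefore realize the reservoirs with a single Poisson clock of rate $\nu$, independent of $\eta_0$ and of the stirring. At each ring we apply to $\eta|_I$ the Markov kernel $\mathrm{Id}+\frac{N\gamma}\nu(L_-+L_+)$. Let $\mathcal G_t$ be generated by $\eta_0$, the rings up to time $t$, and the values of $\eta|_I$ just before and just after these rings. Let $\pi_t$ be the law of $\eta_t$ given $\mathcal G_t$, and put
\[
m_t(x)=\pi_t(\eta(x)),\qquad v_t(x,y)=m_t(x)m_t(y)-\pi_t(\eta(x)\eta(y))\quad(x\ne y).
\]

\begin{lemma}\label{lem:SR}
The law $\pi_t$ is strongly Rayleigh. One has $v_t\ge0$ and $\sum_{y\ne x}v_t(x,y)\le1/4$. Moreover,
\begin{equation}\label{eq:m}
dm_t(x)=\tfrac12\Delta_Nm_t(x)\,dt+N\gamma\,\pi_t(b_x)\,dt+dZ_t(x),
\end{equation}
where the $\mathcal G$-martingale $Z$ is the compensated sum of the jumps of $m$ at the rings. Each jump has $\ell^1$ norm at most $6K$, and those that change $\sum_xm_t(x)$ occur at rate $O(N\gamma)$.
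\end{lemma}

\begin{proof}
The law $\pi_0$ is a point mass, and between rings $\pi_t$ evolves by stirring. At a ring it is first conditioned on the observed value of $\eta|_I$, and then the coordinates in $I$ are overwritten by their new values. The new values carry no further information on the other coordinates. Each of these steps preserves the strongly Rayleigh property, so $v_t\ge0$. The number of particles is $\mathcal G_t$-measurable, so $\sum_{y\neq x}v_t(x,y)=\chi(m_t(x))$.

Read the $2K$ sites of $I$ one at a time. If $x$ is found occupied, then $m(x)$ increases by at most one, no other $m(y)$ increases, and $\sum_ym(y)$ is unchanged. So $m$ moves by at most $2$ in $\ell^1$, and likewise if $x$ is found empty. Overwriting moves $m$ by at most $2K$. The reading step has conditional mean zero and the overwriting step has conditional mean $(N\gamma/\nu)\pi_{t-}(b_x)$. This gives \eqref{eq:m}. Only an actual boundary jump can change the total mass.
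\end{proof}

Let $U_t=\sum_x(\nabla m_t(x))^2+\sum_{x\ne y\in I}v_t(x,y)$.

\begin{lemma}\label{lem:U}
For every initial law and every $n\ge0$, $\int_n^{n+T}\E U_t\,dt\lesssim\kappa$.
\end{lemma}

\begin{proof}
Between rings, $\sum_xm_t(x)^2$ has derivative $-N^2\sum_x(\nabla m_t(x))^2$. At a ring it changes by at most $12K$. Therefore
\begin{equation}\label{eq:gradm}
N^2\int_n^{n+T}\E\sum_x(\nabla m_t(x))^2dt\lesssim N+\nu\lesssim\nu.
\end{equation}

Let $\mathcal L_2$ be the generator of two stirring particles. By \eqref{eq:two}, between rings
\begin{equation}\label{eq:v}
\partial_tv_t=\mathcal L_2v_t+\tfrac{N^2}2(m_t(x)-m_t(y))^2\one_{|x-y|=1}.
\end{equation}
At a ring, let $\omega$ be the change of $m$ in the reading step. By the law of total covariance, the conditional mean change of $v(x,y)$ in that step is the conditional mean of $\omega(x)\omega(y)$. Its $\ell^1$ norm in $(x,y)$ is at most $(4K)^2$. Overwriting does not change $v$, because the coordinates in $I$ are deterministic both before and after it.

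Hence $\partial_t\E v_t=\mathcal L_2\E v_t+S_t$, where $\int_n^{n+T}\|S_t\|_{\ell^1}dt\lesssim\nu$ by \eqref{eq:gradm}. Also $\|\E v_n\|_{\ell^1}\lesssim N$. Up to time $T$, the transition probabilities of $\mathcal L_2$ are $O((1+N^2t)^{-1})$; see Appendix \ref{app:kernel}. Duhamel's formula now gives
\[
\int_n^{n+T}\max_{x\ne y}\E v_t(x,y)\,dt\lesssim(N+\nu)\int_0^T\frac{dt}{1+N^2t}\lesssim\kappa.\qedhere
\]
\end{proof}

Extend each function $h$ of a window multilinearly to $[0,1]^K$, so that $h(r,\dots,r)=\tilde h(r)$. Then, as in Newman's inequality \cite{New},
\begin{equation}\label{eq:newman}
|\pi_t(h)-h(m_t)|\lesssim\sum_{x\ne y\in I}v_t(x,y).
\end{equation}
Indeed, for $X\subset I$, both $\prod_{y\in X}\eta(y)$ and $\sum_{y\in X}\eta(y)-\prod_{y\in X}\eta(y)$ are increasing. So for $x\notin X$, the covariance of $\eta(x)$ and $\prod_{y\in X}\eta(y)$ under $\pi_t$ lies between $-\sum_{y\in X}v_t(x,y)$ and $0$. Induction on the degree proves \eqref{eq:newman} for monomials, and hence for $h$.

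\subsection{Concentration of the conditional density}

\begin{lemma}\label{lem:conc}
Let $\theta>1/2$. Then $\int_n^{n+T}\sum_\pm\E|m_t(\pm N)-w_t^\pm|^2dt\lesssim\kappa$, with $n=0$ in the dynamical setting and with some $n=n(N)$ in the stationary setting.
\end{lemma}

\begin{proof}
Let $\Pi$ replace a function by its average over $\Lambda_N$. Put
\[
z_t=(P_t-\Pi)(\eta_0-w_0)+\int_0^t(P_{t-s}-\Pi)\,dZ_s,\qquad f_t=m_t-w_t-z_t.
\]
By Lemma \ref{lem:SR} and \eqref{eq:kernel}, at each site and for all $t\ge0$ the stochastic integral has second moment at most $C\nu\int_0^\infty e^{-cs}(1+N^2s)^{-1}ds\lesssim\kappa$. We have $f_0=\Pi(\eta_0-w_0)$ and
\[
df_t=\tfrac12\Delta_Nf_t\,dt+N\gamma\Big(\pi_t(b_\cdot)-\sum_\pm B_\pm(w_t^\pm)\one_{\pm N}\Big)dt+\Pi\,dZ_t.
\]
The martingale $\Pi Z$ makes jumps of size $O(\eps)$ at rate $O(N\gamma)$. Hence
\[
\frac d{dt}\E\|f_t\|^2=-\E\cD(f_t)+2\gamma\,\E\Big[\sum_xf_t(x)\pi_t(b_x)-\sum_\pm f_t(\pm N)B_\pm(w^\pm_t)\Big]+O(\gamma\eps).
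\]
By \eqref{eq:window}, replacing $f_t(x)$ by $f_t(\pm N)$ on $I_\pm$ costs at most $\frac12\E\cD(f_t)+C\gamma^2\eps$. Note that $\eps$ and $\gamma\eps$ are at most $\kappa$. By \eqref{eq:newman},
\[
\pi_t(b_\pm)-B_\pm(w_t^\pm)=B_\pm[m_t(\pm N),w_t^\pm]\,(f_t+z_t)(\pm N)+O(\sqrt{U_t}).
\]
We now use \eqref{eq:coer}, whose constants $\delta$, $\zeta_t$ and $\Gamma\ge\gamma$ are given in Lemma \ref{lem:w}, and Young's inequality:
\begin{equation}\label{eq:energy}
\frac d{dt}\E\|f_t\|^2+\delta\Gamma\sum_\pm\E f_t(\pm N)^2\le\zeta_t\E\|f_t\|^2+C\gamma\Big(\kappa+\E U_t+\sum_\pm\E z_t(\pm N)^2\Big).
\end{equation}

In the dynamical setting, Assumption 1(ii) gives $\E\|f_0\|^2\lesssim\kappa$. With summation by parts and \eqref{eq:kernel}, it also gives
\[
\E|(P_t-\Pi)(\eta_0-w_0)(x)|^2\lesssim N^\alpha(1+N^2t)^{-1}.
\]
Thus $\int_0^T\E z_t(\pm N)^2dt\lesssim\kappa$. Since $\int_0^T\zeta_t\,dt\lesssim1$ and $\Gamma=\max(\gamma,1)$, Gronwall's lemma and Lemma \ref{lem:U} yield $\int_0^T\E f_t(\pm N)^2dt\lesssim\kappa$.

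In the stationary setting, $\zeta=0$ and $\Gamma=\gamma$. Integrate \eqref{eq:energy} over $[0,kT]$, divide by $k\gamma$, and let $k\to\infty$ with $N$ fixed. The terms containing $\eta_0-w_0$ vanish in the limit, so
\[
\limsup_{k\to\infty}\frac1k\int_0^{kT}\sum_\pm\E|m_t(\pm N)-w^\pm|^2dt\lesssim\kappa.
\]
One of the intervals $[iT,(i+1)T]$ therefore has the required property.
\end{proof}

\subsection{Removing the conditioning}

\begin{lemma}\label{lem:sample}
Let $\theta\ge1/2$. Let $n=0$ in the dynamical setting, and let $n\ge0$ be arbitrary in the stationary one. Let $\Phi$ be a family of at most $N^d$ weights, and let $h_s$ be deterministic, uniformly bounded functions of $\eta|_I$. Then, uniformly in $x$,
\[
\E\max_{\phi\in\Phi}\Big|\int_n^{n+T}\phi_s\big[h_s(\eta_s)-\pi_s(h_s)\big]ds\Big|
+\E\max_{\phi\in\Phi}\Big|\int_n^{n+T}\phi_s\nabla m_s(x)\,ds\Big|\lesssim N^{-1/2-c}.
\]
\end{lemma}

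\begin{proof}
Let $X$ be a compensated sum of jumps of size at most $a$, occurring at the rings in $[n,n+T]$. Then $\E e^{\pm\lambda X}\le e^{C\lambda^2a^2\nu}$ for $0\le\lambda a\le1$. For a family of at most $N^d$ such variables, it follows that
\begin{equation}\label{eq:max}
\E\max|X|\lesssim a\sqrt{\nu\log N}.
\end{equation}

Consider $\nu^{-1}\sum_s\phi_sh_s(\eta_{s-})$, summed over the rings. Its compensator in the filtration of the whole construction is $\int\phi_sh_s(\eta_s)ds$. It is also $\mathcal G$-adapted, with compensator $\int\phi_s\pi_s(h_s)ds$. Applying \eqref{eq:max} in both filtrations bounds the first term of the lemma by $C\sqrt{\log N/\nu}$.

For the second term, write \eqref{eq:m} in Duhamel form starting from time $n$. By \eqref{eq:kernel}, $\int_0^T|\nabla P_sm_n(x)|ds\lesssim\eps$ and $\int_0^T\|\nabla p_s\|_\infty ds\lesssim\eps^2\log N$. The initial term, the drift and the martingale therefore contribute at most constant multiples of
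\[
\eps,\qquad \eps\log N\cdot\gamma\int_n^{n+T}\E\sum_y|b_y(\eta_s)|\,ds,\qquad \eps^2\log N\sqrt{\nu\log N},
\]
respectively. We conclude by \eqref{eq:flux}.
\end{proof}

\subsection{Conclusion of the proof}

We treat the right boundary; the left one is symmetric.

\medskip\noindent\emph{The case $\theta>1/2$.} Take $n$ from Lemma \ref{lem:conc}. The claims involve only the process $\eta$, so in the stationary setting we may prove them on $[n,n+T]$. Let $U'_s=U_s+|m_s(N)-w^+_s|^2$, so that $\int_n^{n+T}\E U'_s\,ds\lesssim N^{-1/2-c}$. By \eqref{eq:newman} and Taylor's formula at the point $\mathbf w_s=(w_s^+,\dots,w_s^+)$,
\[
\pi_s(b_+)=B_+(w_s^+)+\sum_{x\in I_+}\partial_xb_+(\mathbf w_s)\big(m_s(x)-w_s^+\big)+O(U_s').
\]
Since $\sum_x\partial_xb_+(\mathbf w_s)=\beta_+(s)$, this says that
\[
\pi_s(g_s^+)=B_+(w_s^+)-\beta_+(s)w_s^++\sum_{x\in I_+}\partial_xb_+(\mathbf w_s)\big(m_s(x)-m_s(N)\big)+O(U'_s).
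\]
The sum is a combination of gradients with bounded deterministic coefficients. Lemma \ref{lem:sample} thus gives \eqref{eq:BG} with the deterministic centering $B_+(w_s^+)-\beta_+(s)w_s^+$. Centering by the mean instead at most doubles the bound.

In the same way, $\pi_s(h)=\tilde h(w_s^+)+O(\sqrt{U'_s})$. So \eqref{eq:LE} follows from Lemmas \ref{lem:sample} and \ref{lem:w}.

\medskip\noindent\emph{The case $\theta\le1/2$.} Now $b_+$ is $j/2$ times the indicator that $I_+$ contains a hole. By \eqref{eq:flux}, the expected time during which it does is $O(1/\gamma)$. This proves \eqref{eq:LE}. Since $|g^+_s+\beta_+|\lesssim b_+(\eta_s)$, it also proves \eqref{eq:BG} when $\theta<1/2$.

Let $\theta=1/2$ and $\check\eta=1-\eta$. By inclusion--exclusion,
\[
g_s^++\beta_+=\frac j2\sum_{x\in I_+}\big(\eta_s(N)-\eta_s(x)\big)+O\Big(\sum_{x\ne y\in I_+}\check\eta_s(x)\check\eta_s(y)\Big).
\]
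Lemma \ref{lem:sample} handles the first sum. For the second, take $q$ from \eqref{eq:q} with $\delta=j/2$, and set
\[
\hat q_t(x)=q_t(x)+1-\eps x+\frac1{j\gamma}.
\]
Then $\hat q\ge1$ at time zero and on $I_-$. Outside $I_-$ it solves $\partial_t\hat q=\frac12\Delta_N\hat q-\frac j2N\gamma\one_N\hat q$. The right reservoir never creates holes, and it fills a hole at $N$ at rate $jN\gamma/2$. So $\E\check\eta_t(x)$ is a subsolution of this equation, and it is at most $\hat q_t(x)$.

For the same reason, $\E[\check\eta_t(x)\check\eta_t(y)]$ is, for distinct $x,y\notin I_-$, a subsolution of the equation for two stirring particles killed at $N$. By \eqref{eq:two}, $\hat q_t(x)\hat q_t(y)$ is a supersolution. It dominates at time zero, and also when $x$ or $y$ lies in $I_-$, by the one-point bound. Hence it dominates everywhere. For distinct $x,y\in I_+$, \eqref{eq:q} now gives
\[
\int_0^T\E[\check\eta_t(x)\check\eta_t(y)]\,dt\lesssim\int_0^T\Big(\min\Big(1,\frac1{Nt}\Big)+\frac{\log^2N}N\Big)dt\lesssim\frac{\log^2N}N.
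\]
This completes the proof of Theorem \ref{thm:BG}.\qed

\appendix
\section{Appendix}

\subsection{Random walk estimates}\label{app:kernel}

Let $p_t(x,y)$ be the kernel of $P_t=e^{t\Delta_N/2}$. Reflection and the cosine expansion give the standard bounds
\begin{equation}\label{eq:kernel}
\Big|p_t-\frac1{2N+1}\Big|\lesssim\frac{e^{-ct}}{\sqrt{1+N^2t}},\qquad
|\nabla p_t|\lesssim\frac1{1+N^2t},\qquad
\sum|\nabla p_t|\lesssim\frac1{\sqrt{1+N^2t}},
\end{equation}
where the gradient and the sum may each be taken in either variable. Also $p_t(N,N)\gtrsim(1+N^2t)^{-1/2}$, and $P_t$ increases neither $\|\nabla f\|_\infty$ nor $\cD(f)$.

By the cosine expansion, $Np_t\to\mathsf p_t$ uniformly for each $t>0$, and $Np_t(\cdot,\pm N)\to\mathsf p_t(\cdot,\pm1)$ in $\cH^1$. By \eqref{eq:kernel}, the $\cH^1$ norms are $O(t^{-3/4})$ for bounded $t$. So the last convergence also holds in $L^1(0,T;\cH^1)$. For smooth $H$, approximation by cosine polynomials gives $P_tH\to\mathsf P_tH$ in $\cH^1$, uniformly in $t$.

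The generator $\mathcal L_2$ of two stirring particles satisfies, for $x\ne y$,
\begin{equation}\label{eq:two}
\mathcal L_2(f\otimes f)(x,y)=\tfrac12f(y)\Delta_Nf(x)+\tfrac12f(x)\Delta_Nf(y)-\tfrac{N^2}2(f(x)-f(y))^2\one_{|x-y|=1}.
\end{equation}
Under stirring from a deterministic configuration, the occupation variables are negatively correlated. The transition probabilities of $\mathcal L_2$ are therefore at most $(2\max p_t)^2\lesssim(1+N^2t)^{-1}$ for $t\le T$. For pure stirring from any configuration $\eta$, the negative of the covariance solves \eqref{eq:v} with $m_t=P_t\eta$. Consequently, for $x\ne y$ and $\tau\le T$,
\begin{equation}\label{eq:pure}
|\operatorname{Cov}(\eta_\tau(x),\eta_\tau(y))|\lesssim\int_0^\tau\frac{N^3\,ds}{(1+N^2(\tau-s))(1+N^2s)}\lesssim\frac{\log N}{N\tau}.
\end{equation}

Finally, let $1/2\le\theta<1$ and $\delta>0$. Let $q$ solve $\partial_tq=\frac12\Delta_Nq-\delta N\gamma\one_{\{-N,N\}}q$ with $q_0=1$. Then, for $t\le T$,
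\begin{equation}\label{eq:q}
q_t(\pm N)\lesssim\min\Big(1,\frac1{\gamma\sqrt t}\Big),\qquad\|\nabla q_t\|_\infty\lesssim\gamma\eps\log N.
\end{equation}
Indeed, $q_t\in[0,1]$ is nonincreasing in $t$, so Duhamel's formula gives $\delta N\gamma\,q_t(N)\int_0^tp_s(N,N)ds\le1$. The gradient bound follows from the same formula and \eqref{eq:kernel}.

\subsection{The discrete profile}

\begin{lemma}\label{lem:w}
Let $\theta>1/2$.
\begin{enumerate}
\item[(a)] In the dynamical setting, $0\le w\le1$ and $w_t^\pm\to\rho_t(\pm1)$ for $t\in(0,T]$. In the stationary setting, \eqref{eq:w} has a time-independent solution with these properties.
\item[(b)] For some $\delta>0$, the bound $\max_{r\in[0,1]}B_\pm[r,w_t^\pm]\le-\delta$ holds in the stationary setting. If $\theta<1$, it also holds in the dynamical setting for $t_0\le t\le T$, where $t_0=C\gamma^{-2}$.
\item[(c)] For some $\delta>0$, all $f$ and all $r_\pm\in[0,1]$,
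\begin{equation}\label{eq:coer}
2\gamma\sum_\pm B_\pm[r_\pm,w_t^\pm]f(\pm N)^2\le\tfrac14\cD(f)+\zeta_t\|f\|^2-2\delta\Gamma\sum_\pm f(\pm N)^2.
\end{equation}
In the dynamical setting, $\Gamma=\max(\gamma,1)$, $\zeta_t\ge0$ and $\int_0^T\zeta_t\,dt\lesssim1$. In the stationary setting, $\Gamma=\gamma$ and $\zeta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B_\pm(0)\ge0\ge B_\pm(1)$, the flow of \eqref{eq:w} preserves $[0,1]^{\Lambda_N}$.

Consider the dynamical setting. For $\theta\ge1$, compare Duhamel's formula for $w$ with that for $\rho$. By Fatou's lemma, $y_t=\limsup_N\max_\pm|w_t^\pm-\rho_t(\pm1)|$ satisfies $y_t\lesssim\int_0^t(t-s)^{-1/2}y_s\,ds$. Hence $y=0$.

For $\theta<1$, write $B_\pm(w^\pm)=B_\pm[w^\pm,\bar\rho_\pm](w^\pm-\bar\rho_\pm)$. By stability, the first factor is at most $-\delta$ for some $\delta>0$. Since $|\frac12\Delta_N\bar\rho|\le N\one_{\{-N,N\}}$, the maximum principle gives
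\begin{equation}\label{eq:barrier}
|w_t(x)-\bar\rho(\eps x)|\le q_t(x)+1/(\delta\gamma).
\end{equation}
Now (a) follows from \eqref{eq:q}.

In the stationary setting, take $w(x)=\bar\rho(\eps x)$ if $\theta=1$. Otherwise, Brouwer's theorem provides a rest point of the flow. It is affine, with $\gamma B_\pm(w^\pm)=\pm(w^+-w^-)/4$. If $\theta<1$, then $B_\pm(w^\pm)\to0$. If $\theta>1$, then $w^+-w^-\to0$ and $B_+(w^+)+B_-(w^-)=0$. By stability, $B_\pm$ in the first case and $B_++B_-$ in the second have a single zero in $[0,1]$. So $w^\pm\to\bar\rho_\pm$.

After decreasing $\delta$, part (b) follows from this convergence, or from \eqref{eq:barrier} and \eqref{eq:q}, by the continuity of $B_\pm[\cdot,\cdot]$.

Where (b) applies, \eqref{eq:coer} holds with $\zeta_t=0$. Elsewhere we use the trace inequality
\[
Mf(\pm N)^2\le\tfrac18\cD(f)+CM^2\|f\|^2,\qquad M\ge1,
\]
obtained by comparing $f(\pm N)$ with the average of $f$ over the nearest $\lceil N/16M\rceil$ sites. With $M=C\Gamma$, it gives $\zeta_t=C$ for $\theta\ge1$ and $\zeta_t=C\gamma^2\one_{t<t_0}$ for $\theta<1$.
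\end{proof}

\subsection{Proof of Lemma \ref{lem:test}}\label{app:test}

Put $\psi_\pm(r)=\gamma\beta_\pm(r)F^t_r(\pm N)$. For $s\le t_1\le t$, Duhamel's formula reads
\begin{equation}\label{eq:duh}
F^t_s=P_{t_1-s}F^t_{t_1}+\sum_\pm\int_s^{t_1}Np_{r-s}(\cdot,\pm N)\,\psi_\pm(r)\,dr.
\end{equation}

\emph{(a)} We begin with the first two terms. In the dynamical setting with $\theta\ge1$, use \eqref{eq:duh} with $t_1=t$, the bound $Np_r\lesssim r^{-1/2}$ and the singular Gronwall lemma.

In the other cases let $V(x)=1-(\eps x)^2+2/(\delta\gamma)$. Then $|H(\eps x)|\lesssim\gamma_0V(x)\lesssim1$; for $\theta<1$ this uses $H(\pm1)=0$. Whenever $\beta_\pm(s)\le-\delta$, we have $\mathcal A_sV\le-1\le-c\gamma_0V$. As long as this holds, the maximum principle gives
\[
|F^t_s|\lesssim\gamma_0Ve^{-c\gamma_0(t-s)},
\]
which implies both bounds.

By Lemma \ref{lem:w}(b), there remains only the dynamical setting with $1/2<\theta<1$ and $s<t_1=\min(t,t_0)$. There $|F^t_{t_1}|\lesssim V$ and $P_{t_1-s}V(\pm N)\lesssim\sqrt{t_0}+\gamma^{-1}\lesssim\gamma^{-1}$. By \eqref{eq:duh}, $y_s=\gamma\max_\pm|F^t_s(\pm N)|$ satisfies
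\[
y_s\lesssim1+\gamma\int_s^{t_1}(r-s)^{-1/2}y_r\,dr.
\]
Rescaling time by $\gamma^2$ and applying the singular Gronwall lemma gives $y_s\lesssim1$. Then \eqref{eq:duh} gives $\|F_s^t\|_\infty\lesssim1$.

For the gradient, apply \eqref{eq:duh} with $t_1=\min(t,s+1)$. The first term has gradient $O(\eps e^{-c\gamma_0(t-s)})$. For the second, use $N\int_0^1\|\nabla p_r\|_\infty dr\lesssim\eps\log N$.

\medskip
\emph{(b)} By (a), the functions $\psi_\pm$ are uniformly bounded. The two inequalities then follow from \eqref{eq:duh} with $t_1=t$ and the estimates of Appendix \ref{app:kernel}.

Let $t_N\to t$, and pass to a subsequence along which the corresponding functions $\psi_\pm$ converge weakly-$*$ to some $\psi^\infty_\pm$. By Appendix \ref{app:kernel}, whenever $s_N\to s$ with $s_N\le t_N$,
\[
F^{t_N}_{s_N}\longrightarrow G_s:=\mathsf P_{t-s}H+\sum_\pm\int_s^t\mathsf p_{r-s}(\cdot,\pm1)\psi^\infty_\pm(r)\,dr\qquad\text{in }\cH^1.
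\]
If $\theta>1$, then $\psi^\infty_\pm=0$. If $\theta=1$, then $\psi^\infty_\pm(r)=B_\pm'(\rho_r(\pm1))G_r(\pm1)$, so $G$ solves \eqref{eq:T}. If $\theta<1$, then $G$ is a continuous solution of the backward heat equation, and it vanishes at $\pm1$ by (a). In each case uniqueness gives $G_s=T_{t,s}H$. Since the sequences were arbitrary, the limit is continuous and the convergence is uniform.

\medskip
\emph{(c)} We have
\[
-\frac d{ds}\|F_s\|^2=-\cD(F_s)+2\gamma\sum_\pm\beta_\pm(s)F_s(\pm N)^2.
\]
For $\theta\le1/2$, integrate this identity. For $\theta>1/2$, use \eqref{eq:coer} with $r_\pm=w_s^\pm$ and Gronwall's lemma.\qed

\end{document}
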